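\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{On non-characterizing slopes of sums of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $0$-surgery on the connected sum of the trefoil and the figure-eight knot is also the $0$-surgery on infinitely many hyperbolic knots, and we prove similar results for other sums of two-bridge knots. This answers a question raised in \cite{Var}.
\end{abstract}

\section{Introduction}

Dehn surgery associates a closed oriented three-manifold $S^3_r(K)$ to a knot $K\subset S^3$ and a rational number $r$. The slope $r$ is called \emph{characterizing} for $K$ if an orientation-preserving homeomorphism $S^3_r(K')\cong S^3_r(K)$ forces $K'$ to be isotopic to $K$. Every slope is characterizing for the unknot \cite{KMOS}, and also for the trefoil $3_1$ and the figure-eight knot $4_1$ \cite{OSz}. It is natural to ask how simple a knot with a non-characterizing slope can be.

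For composite knots only the integers are in question, since Sorya \cite{Sorya} proved that all other slopes are characterizing. In \cite{Oso}, Osoinach introduced annulus twisting and used it to show that $0$ is not characterizing for $4_1\#4_1$. His construction was adapted to other slopes in \cite{TeraSeifert}\cite{AJLO}. In \cite{Var}, Varvarezos applied a criterion of Baker and Motegi \cite{BM} to show that $T_{2,2n+3}\#T_{-2,2n+1}$ has infinitely many non-characterizing slopes for each $n>0$. The smallest of all these examples have eight crossings. Varvarezos therefore asked whether any of the three smaller composite knots
$$3_1\#3_1,\qquad 3_1\#\overline{3}_1,\qquad 3_1\#4_1$$
has a non-characterizing slope. The purpose of this article is to answer that question in the affirmative.

\begin{thm}\label{main}
There are infinitely many distinct hyperbolic knots $K'\subset S^3$ with
$$S^3_0(K')\cong S^3_0(3_1\#4_1).$$
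In particular, $0$ is not a characterizing slope for $3_1\#4_1$.
\end{thm}

Thus a slope can be characterizing for two knots and fail to be so for their sum, already at seven crossings. Theorem \ref{main} is a special case of a statement about rational tangles. For a tangle $R$, the closure $N(R)$ joins the two top ends and the two bottom ends, and the closure $D(R)$ joins the two left ends and the two right ends. The sum $R_1+R_2$ places $R_1$ to the left of $R_2$ and connects them by two horizontal strands. Let $b$ be the flat band between these two strands. Surgery along $b$ replaces them by a cap on the right of $R_1$ and a cap on the left of $R_2$. It therefore turns
\begin{equation}\label{KL}
L=N(R_1+R_2)\qquad\text{into}\qquad K=D(R_1)\#D(R_2).
\end{equation}
When $K$ is a knot and $L$ has two components, an orientation of $K$ orients $L$, and we write $\ell$ for the linking number of $L$.

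\begin{defn}\label{annular}
Suppose that $R_1,R_2$ are rational tangles such that $D(R_1)$ and $D(R_2)$ are non-trivial knots. Suppose also that $L$, as an unoriented link, is the torus link $T_{2,2f}$. In other words, $L$ consists of an unknot and its $f$-framed push-off, so that $\ell=\pm f$. We then call $m=2f+2\ell$ an \emph{annular slope} of $K$.
\end{defn}

The annular slope is $0$ when $L$ is oriented as the boundary of the annulus between its components, and it is $4f$ otherwise.

\begin{thm}\label{general}
Let $K$ be a sum of two non-trivial two-bridge knots, and let $m$ be an annular slope of $K$. If $S^3_m(K)$ is not Seifert fibered, then there are distinct hyperbolic knots $K^1,K^2,\dots$ with $S^3_m(K^j)\cong S^3_m(K)$ for all $j$.
\end{thm}

The hypothesis is mild: by \cite{KT}, the manifold $S^3_m(K)$ is Seifert fibered only when $K=T_{2,p}\#T_{2,q}$ and $m=2p+2q$.

As an application, let $Q_k$ be the rational tangle with fraction $2/(4k-1)$. It is obtained from the horizontal clasp $Q_0$ by giving the two bottom ends $k$ full twists. The knot $W_k=D(Q_k)$ is the twist knot of determinant $|4k-1|$. Up to mirror image, $W_1,W_{-1},W_2,W_{-2}$ are $3_1,4_1,5_2,6_1$.

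\begin{cor}\label{twist}
For every $k\geq1$, the $0$-surgery on $W_k\#W_{-k}$ is the $0$-surgery on infinitely many hyperbolic knots.
\end{cor}

\begin{proof}
In $L=N(Q_k+Q_{-k})$, the bottom ends of $Q_k$ are joined to those of $Q_{-k}$ by two parallel strands. The $k$ full twists thus cancel against the $-k$ full twists, and what remains is $N(Q_0+Q_0)$. This is a horizontal twist region with four crossings, closed up to $T_{2,\pm4}$.

In each of $Q_{\pm k}$, one arc joins the top ends and the other joins the bottom ends. A suitable orientation of $K$ runs along both top arcs from left to right, and along both bottom arcs from right to left. So the two strands of the twist region point in opposite directions, and the annular slope is $0$. Finally, $W_{-k}$ is not a torus knot, so Theorem \ref{general} applies.
\end{proof}

The knots $K^j$ are produced by Osoinach's annulus twist, in the form used by Teragaito \cite{TeraSeifert} when $m\neq 0$. Bands from $K$ to the unlink and to the Hopf link underlie the examples of \cite{Oso} and \cite{Var} respectively. What we add is the use of other torus links, which brings $3_1\#4_1$ within reach, and a computation of how often the dual knots must cross the essential torus of $S^3_m(K)$. This one computation shows both that the $K^j$ are distinct and that they are hyperbolic. Teragaito \cite{TeraHit} observed earlier that annulus twisting can make such intersection numbers arbitrarily large.

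We do not decide whether the granny knot and the square knot have non-characterizing slopes. For them, the same method gives the following weaker statement, where $3_1$ is the right-handed trefoil.

\begin{thm}\label{granny}
There are hyperbolic knots $K'$ and $K''$ such that
$$S^3_{13}(3_1\#3_1)\cong S^3_{-13}(K')\qquad\text{and}\qquad S^3_{2}(3_1\#\overline{3}_1)\cong S^3_{-2}(K'').$$
\end{thm}

Passing to the mirrors of $K'$ and $K''$, we see that all three knots in the question have a non-characterizing slope once orientation-reversing homeomorphisms are allowed.

\section{Annulus twists and band sums}

In this section, we review the surgery constructions and the results on Dehn surgery that we need. Throughout, $E(K)$ is the exterior of $K$, and $\cong$ denotes an orientation-preserving homeomorphism. The \emph{dual} of a surgery is the core of the solid torus that is glued in.

Suppose that surgery on an oriented link yields $S^3$. Let $\Lambda$ be the linking matrix of the link, with the surgery coefficients on the diagonal. If a knot in the complement has linking vector $v$ with the link, then its $n$-framing becomes the framing
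\begin{equation}\label{framing}
n-v^T\Lambda^{-1}v
\end{equation}
in the new copy of $S^3$.

\begin{lem}[\cite{Oso}]\label{twistlemma}
Let $B$ be an annulus in an oriented three-manifold, with $\partial B=c_1\cup c_2$, and measure slopes on $c_1,c_2$ from the framing given by $B$. Then surgery with slope $1/j$ on $c_1$ and slope $p/q$ on $c_2$ yields the same oriented manifold as surgery with slope $p/(q+jp)$ on $c_2$ alone. The homeomorphism is induced by a $j$-fold Dehn twist along $B$. In particular, the slopes $(1/j,-1/j)$ give back the original manifold.
\end{lem}

\begin{proof}
Let $\mu_i,\lambda_i$ be the meridian and the $B$-framed longitude of $c_i$. In the exterior of $c_1\cup c_2$, the $j$-fold twist along $B$ in the appropriate direction fixes each $\lambda_i$, and it sends $\mu_1$ to $\mu_1-j\lambda_1$ and $\mu_2$ to $\mu_2+j\lambda_2$.
\end{proof}

Now let $K$ be obtained from a link $L=a_1\cup a_2$ by surgery along a band $b$ that joins the two components. Orient $L$ compatibly with $K$, and let $\ell=\lk(a_1,a_2)$. Given integers $n_1,n_2$, attach to each $a_i$ a thin annulus whose other boundary component $c_i$ is an $n_i$-framed push-off of $a_i$. We take the annulus to leave $a_i$ on the side opposite to the band. The union of these two annuli with $b$ is an embedded pair of pants $P$ with
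$$\partial P=K\cup c_1\cup c_2.$$
The link $c_1\cup c_2$ is isotopic to $L$, and $P$ induces the framing $n_i$ on $c_i$. Since $K$ is homologous to $c_1+c_2$ in $P$, we have $\lk(K,c_i)=n_i+\ell$, and $P$ induces on $K$ the framing
\begin{equation}\label{slope}
m=n_1+n_2+2\ell.
\end{equation}

Put $Y=S^3_m(K)$, and let $K^*\subset Y$ be the dual knot. Capping $P\cap E(K)$ with a meridian disk $\Delta$ of the surgery solid torus, we get an annulus $B\subset Y$. Its boundary is $c_1\cup c_2$, and it meets $K^*$ transversely in one point $x$, the center of $\Delta$.

\begin{prop}\label{family}
Suppose that $L=T_{2,2f}$ as an unoriented link, and take $n_1=n_2=f$. Then for each $j\in\Z$ there is a knot $K^j\subset S^3$ and a homeomorphism $S^3_m(K^j)\cong Y$. It carries the dual of $K^j$ to the image of $K^*$ under a $j$-fold twist along $B$.
\end{prop}

\begin{proof}
Consider the surgery on $K\cup c_1\cup c_2$ with coefficients $(m,f+1/j,f-1/j)$. If we first do the surgery on $K$, then Lemma \ref{twistlemma}, applied to $B$, identifies the result with $Y$. It also moves $K^*$ as stated.

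On the other hand, $c_1\cup c_2$ bounds an annulus in $S^3$ that induces the framing $f$ on both components. This annulus may meet $K$. By Lemma \ref{twistlemma}, the surgeries on $c_1$ and $c_2$ alone yield $S^3$, and we let $K^j$ be the image of $K$. To find its surgery slope, apply (\ref{framing}) with
$$\Lambda=\begin{pmatrix}f+1/j&\ell\\ \ell&f-1/j\end{pmatrix},\qquad v=\begin{pmatrix}f+\ell\\ f+\ell\end{pmatrix},$$
where we may assume $j\neq0$. As $\ell=\pm f$, we have $\det\Lambda=-1/j^2$ and
$$v^T\Lambda^{-1}v=-2j^2(f+\ell)^2(f-\ell)=0.$$
Hence the slope is still $m$.
\end{proof}

The next statement is a variant of Lickorish's device \cite{Lick} for finding two surgery descriptions of one manifold.

\begin{prop}\label{partner}
Suppose that $(n_1,n_2)$-surgery on $L$ yields $S^3$, and let $\delta=n_1n_2-\ell^2=\pm1$. Then there is a knot $K'\subset S^3$ and a homeomorphism $S^3_{-\delta m}(K')\cong Y$ that carries the dual of $K'$ to $c_1$.
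\end{prop}

\begin{proof}
In $S^3_{n_1}(c_1)$, the surface $P$ caps off to an annulus between $K$ and $c_2$. So the $m$-framed knot $K$ is isotopic there to the $n_2$-framed knot $c_2$. Hence $(m,n_1)$-surgery on $K\cup c_1$ yields $S^3$. Let $K'\subset S^3$ be the dual of the surgery on $c_1$. Undoing that surgery returns $Y$, with dual knot $c_1$.

As a framed knot, $K'$ is the $0$-framed meridian of $c_1$. The linking matrix of $K\cup c_1$ is
$$\Lambda=\begin{pmatrix}m&n_1+\ell\\ n_1+\ell&n_1\end{pmatrix},$$
and its determinant is $\delta$ by (\ref{slope}). Taking $v=(0,1)^T$ in (\ref{framing}), we find that the slope on $K'$ is $-m/\delta=-\delta m$.
\end{proof}

To recognize hyperbolic knots, we will use the following results.

\begin{thm}[Gabai \cite{Gabai}, Scharlemann \cite{Sch}]\label{solidtorus}
Let $k$ be a knot in a solid torus $V$ that is not contained in a ball, and let $V'$ be obtained by a non-trivial surgery on $k$. Then one of the following holds:
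\begin{enumerate}
\item $V'$ is irreducible and has incompressible boundary;
\item $V'$ has a lens space summand other than $S^3$;
\item $V'$ is a solid torus, and $k$ is a closed braid in $V$.
\end{enumerate}
\end{thm}

\begin{thm}[Moser \cite{Moser}, Gordon--Luecke \cite{GL}]\label{toroidal}
Every surgery on a torus knot is Seifert fibered or reducible. If $J$ is a hyperbolic knot, $\gcd(p,q)=1$, and $S^3_{p/q}(J)$ contains an incompressible torus, then $|q|\leq2$.
\end{thm}

\section{Surgeries on sums of two-bridge knots}

From now on, $K$ and $L$ are as in (\ref{KL}). We assume that $R_1,R_2$ are rational, that $K_i=D(R_i)$ is a non-trivial knot for $i=1,2$, and that $L$ has two components. We keep the notation $P$, $B$, $\Delta$, $K^*$, $x$ and $Y=S^3_m(K)$ of the previous section. We also assume that $Y$ is not Seifert fibered.

\subsection{The essential torus}

Let $S\subset S^3$ be the sphere that is perpendicular to the plane of the diagram, passes between $R_1$ and $R_2$, and bisects $b$. It meets $K$ in two points and exhibits $K$ as $K_1\#K_2$. The annulus $S\cap E(K)$ cuts $E(K)$ into copies of $E(K_1)$ and $E(K_2)$, and its boundary consists of two meridians of $K$.

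Since $m$ is an integer, we can identify the surgery solid torus with $\Delta\times S^1$ so that these meridians bound the annulus $d\times S^1$, where $d$ is a diameter of $\Delta$. Then
$$T=(S\cap E(K))\cup(d\times S^1)$$
is a torus that contains $K^*$. It splits $Y$ as $Y_1\cup_TY_2$. Here $Y_i$ is $E(K_i)$ with a collar added along an annulus in its boundary, so $Y_i$ is homeomorphic to $E(K_i)$.

\begin{lem}\label{unique}
The manifold $Y$ is irreducible, and $T$ is incompressible. Every incompressible torus in $Y$ is isotopic to $T$.
\end{lem}

\begin{proof}
The exterior of a non-trivial knot is irreducible and has incompressible boundary, which gives the first sentence. A two-bridge knot is not a satellite, so each $Y_i$ is atoroidal. As $Y$ is not Seifert fibered, $T$ alone forms its JSJ decomposition. Any incompressible torus can therefore be isotoped into some $Y_i$, where it is boundary-parallel.
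\end{proof}

Write $G_i=\pi_1(Y_i,x)$ and $\Pi=\pi_1(T,x)$, so that $\pi_1(Y,x)=G_1*_\Pi G_2$. For a loop $\gamma$ in $Y$, let $|\gamma|$ be its translation length on the Bass--Serre tree of this splitting. We will use three properties of this number.
\begin{enumerate}
\item[(a)] It depends only on the free homotopy class of $\gamma$, and it is zero if $\gamma$ misses $T$.
\item[(b)] A product of $2n$ elements taken alternately from $G_1\setminus\Pi$ and $G_2\setminus\Pi$ has length $2n$.
\item[(c)] It is preserved by every self-homeomorphism of $Y$.
\end{enumerate}
The first two hold for any amalgamated product. For the third, Lemma \ref{unique} lets us isotope the homeomorphism to preserve $T$, and it then induces an automorphism of the tree.

\begin{prop}\label{hyperbolic}
Suppose that $Y$ is obtained by an integral surgery on a knot $K'\subset S^3$, with dual knot $\gamma$. If $|\gamma|>0$, then $K'$ is hyperbolic.
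\end{prop}

\begin{proof}
Since $Y$ is irreducible and not Seifert fibered, $K'$ is neither the unknot nor a torus knot. Suppose that it is a satellite. Choose a non-trivial companion $J$ that is not itself a satellite. Let $V$ be the corresponding solid torus, so that $K'\subset V$ is neither a core nor contained in a ball. Let $n$ be the surgery slope, and write $Y=E(J)\cup V'$ with $\gamma\subset V'$. We go through the cases of Theorem \ref{solidtorus}.

In the first case, $\partial V$ is an incompressible torus in $Y$ that misses $\gamma$. By Lemma \ref{unique} it is isotopic to $T$, so $|\gamma|=0$, contrary to assumption.

In the second case, the irreducible manifold $Y$ would be a lens space. This is impossible, as $T$ is incompressible.

In the third case, $K'$ is a closed braid other than the core, so its winding number $w$ is at least $2$. By \cite[Lemma 3.3]{Gordon}, we have $H_1(V')\cong\Z\oplus\Z/\gcd(n,w)$, so $\gcd(n,w)=1$. The same lemma gives $Y\cong S^3_{n/w^2}(J)$. The knot $J$ is a torus knot or is hyperbolic, and the denominator $w^2$ is at least $4$. Either possibility contradicts Theorem \ref{toroidal}.

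Hence $K'$ is not a satellite, and it is hyperbolic by Thurston's theorem.
\end{proof}

\subsection{The dual knots}

Next, we locate the annulus $B$ with respect to $T$. Let $\beta\subset b$ be the horizontal arc that joins the cap of $R_1$ to the cap of $R_2$. It has its endpoints on $K$, it crosses $S$ once, and it separates $c_1$ from $c_2$ in $P$. Write $\beta_i$ for the half of $\beta$ on the side of $R_i$.

The endpoints of $\beta\cap E(K)$ lie on $\partial\Delta$, one on each side of $d$. Joining them to $x$ by two radii of $\Delta$, we obtain a core circle $C$ of $B$. This circle crosses $T$ exactly twice, at $x$ and at $\beta\cap S$. Close up the two arcs $C\cap Y_i$ with the same path in $T$. This gives elements $g_i\in G_i$ with
$$[C]=g_1g_2\in\pi_1(Y,x).$$

\begin{lem}\label{tunnel}
For $i=1,2$, the element $g_i$ does not lie in $\Pi$.
\end{lem}

\begin{proof}
Under the identification of $Y_i$ with $E(K_i)$, the arc $C\cap Y_i$ corresponds to $\beta_i$. Its exterior $H_i$ is the ball on the $R_i$ side of $S$, with a neighborhood of $K\cup\beta_i$ removed. Shrinking $\beta_i$ pulls the cap of $R_i$ onto $S$ and leaves the tangle $R_i$ in the ball. Thus $H_i$ is the exterior of a rational tangle, which is a handlebody of genus two.

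It follows that $Y_i$ is obtained from a neighborhood of $T\cup(C\cap Y_i)$ by attaching two $2$-handles and a $3$-handle. Hence $G_i$ is generated by $\Pi$ and $g_i$. The group $\Pi$ is abelian, and $G_i$ is not, because $K_i$ is non-trivial. So $g_i\notin\Pi$.
\end{proof}

\begin{prop}\label{length}
We have $|c_1|=2$. If $\gamma_j$ is the image of $K^*$ under a $j$-fold twist along $B$, then $|\gamma_j|=2|j|$.
\end{prop}

\begin{proof}
Up to orientation, $c_1$ is isotopic in $B$ to $C$. So $|c_1|=2$ by Lemma \ref{tunnel} and property (b).

The loop $K^*$ lies on $T$ and passes through $x$, so it represents an element $\mu\in\Pi$. It meets $B$ only at $x$, and the twist inserts $|j|$ copies of the core of $B$ at that point. Thus $\gamma_j$ is freely homotopic to
$$\mu(g_1g_2)^{|j|}\qquad\text{or}\qquad\mu(g_2^{-1}g_1^{-1})^{|j|}.$$
For $j=0$ the length is zero. Otherwise, we absorb $\mu$ into the first factor, which stays outside $\Pi$. This leaves an alternating product of $2|j|$ elements, and property (b) applies again.
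\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{general}]
Take $n_1=n_2=f$, so that (\ref{slope}) is the given annular slope. For $j\geq1$, Proposition \ref{family} gives a knot $K^j$ with $S^3_m(K^j)\cong Y$ and dual $\gamma_j$. By Proposition \ref{length}, we have $|\gamma_j|=2j>0$. Hence $K^j$ is hyperbolic by Proposition \ref{hyperbolic}.

An isotopy from $K^i$ to $K^j$ would induce a homeomorphism between their $m$-surgeries that matches the dual knots. This would be a self-homeomorphism of $Y$ carrying $\gamma_i$ to $\gamma_j$. By property (c), it can exist only if $i=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{twist} with $k=1$ proves the theorem for one chirality of the trefoil. The figure-eight knot is amphichiral, so the other chirality follows by taking mirror images. None of the knots obtained is isotopic to $3_1\#4_1$, since a composite knot is not hyperbolic.
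\end{proof}

\begin{proof}[Proof of Theorem \ref{granny}]
Let $R$ be a vertical twist region with three crossings, chosen so that $D(R)$ is the right-handed trefoil. Its two strands point in the same direction in $D(R)$.

For the granny knot, take $R_1=R_2=R$. In $L$, the two twist regions merge into a single one with six positive crossings and parallel strands. So $L=T_{2,6}$, with $f=\ell=3$. Take $(n_1,n_2)=(2,5)$. Measured from the annulus framing $3$, these slopes are $1/(-1)$ and $2/1$. By Lemma \ref{twistlemma}, the result is the surgery on an unknot with coefficient
$$3+\frac{2}{1-2}=1,$$
which is $S^3$. Here $\delta=10-9=1$ and $m=2+5+6=13$.

For the square knot, take $R_1=R$ and let $R_2$ be its mirror image. The twists cancel, so $L$ is the unlink and $\ell=0$. Surgery with $(n_1,n_2)=(1,1)$ yields $S^3$. Here $\delta=1$ and $m=2$.

By \cite{KT}, the Seifert fibered slopes of these two knots are $12$ and $0$ respectively, so in both cases $Y$ is not Seifert fibered. Proposition \ref{partner} expresses $Y$ as the $(-m)$-surgery on a knot whose dual is $c_1$. Since $|c_1|=2$ by Proposition \ref{length}, that knot is hyperbolic by Proposition \ref{hyperbolic}.
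\end{proof}

\begin{thebibliography}{99}

\bibitem{AJLO} T. Abe, I. D. Jong, J. Luecke and J. Osoinach, \emph{Infinitely many knots admitting the same integer surgery and a four-dimensional extension}, Int. Math. Res. Not. (2015), no. 22, 11667--11693.

\bibitem{BM} K. Baker and K. Motegi, \emph{Noncharacterizing slopes for hyperbolic knots}, Algebr. Geom. Topol. 18 (2018), 1461--1480.

\bibitem{Gabai} D. Gabai, \emph{Surgery on knots in solid tori}, Topology 28 (1989), 1--6.

\bibitem{Gordon} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983), 687--708.

\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Dehn surgeries on knots creating essential tori, I}, Comm. Anal. Geom. 3 (1995), 597--644.

\bibitem{KT} J. Kalliongis and C. M. Tsau, \emph{Seifert fibered surgery manifolds of composite knots}, Proc. Amer. Math. Soc. 108 (1990), 1047--1053.

\bibitem{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007), 457--546.

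\bibitem{Lick} W. B. R. Lickorish, \emph{Surgery on knots}, Proc. Amer. Math. Soc. 60 (1976), 296--298.

\bibitem{Moser} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971), 737--745.

\bibitem{Oso} J. Osoinach, \emph{Manifolds obtained by surgery on an infinite number of knots in $S^3$}, Topology 45 (2006), 725--733.

\bibitem{OSz} P. Ozsv\'ath and Z. Szab\'o, \emph{The Dehn surgery characterization of the trefoil and the figure eight knot}, J. Symplectic Geom. 17 (2019), 251--265.

\bibitem{Sch} M. Scharlemann, \emph{Producing reducible 3-manifolds by surgery on a knot}, Topology 29 (1990), 481--500.

\bibitem{Sorya} P. Sorya, \emph{Characterizing slopes for satellite knots}, Adv. Math. 450 (2024).

\bibitem{TeraSeifert} M. Teragaito, \emph{A Seifert fibered manifold with infinitely many knot-surgery descriptions}, Int. Math. Res. Not. (2007), no. 9.

\bibitem{TeraHit} M. Teragaito, \emph{Toroidal Dehn surgery on hyperbolic knots and hitting number}, Topology Appl. 157 (2010), 269--273.

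\bibitem{Var} K. Varvarezos, \emph{Certain connect sums of torus knots with infinitely many non-characterizing slopes}, arXiv:2302.05068.

\end{thebibliography}

\end{document}
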